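\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,natbib}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A Short Proof for Learning Optimal Tax\\ in Nonatomic Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taxes can steer selfish players toward a socially optimal outcome, but the right tax depends on cost functions that the designer may not know. Cui, Fazel and Du showed that in a nonatomic congestion game with $F$ facilities and $\beta$-smooth costs, an $\epsilon$-optimal tax can be learned from $O(\beta F^2/\epsilon)$ observations of the Nash equilibrium. We prove this guarantee in less than a page, with a different algorithm that never estimates the marginal cost tax. The algorithm has two components: (1) a target load chosen against lower estimates of the costs; (2) a threshold tax that charges a facility for exceeding its target. The proof needs one assumption fewer and lowers the sample complexity to $O(F+F^{3/2}\sqrt{\beta/\epsilon})$. Choosing the target is a nonconvex problem, so we also give a polynomial-time algorithm with the original bound, again with a short proof.
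\end{abstract}

\section{Introduction}

Users of a road or communication network choose their routes to reduce their own delay, and they ignore the delay they cause to others. The resulting equilibrium \citep{wardrop} can be far from socially optimal. The classical remedy is the marginal cost tax, which makes each user pay for this externality \citep{pigou,beckmann}. To compute it, the designer needs the derivative of every cost function.

\citet{cui} study a designer who does not know the costs, and who can only deploy a tax and observe the equilibrium. Their main theorem shows that $O(\beta F^2/\epsilon)$ observations suffice. Their algorithm learns the marginal cost tax from pairs of nearby equilibria. To produce such a pair, a subroutine moves the tax, one facility at a time, to a boundary where a small perturbation changes the equilibrium. The analysis must then control the boundary search, the sensitivity of the equilibrium, and the error of a clipped interpolation, which takes about ten lemmas. All of this work serves to estimate derivatives, whereas the objective depends only on cost values. This suggests the following question:
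\begin{center}
\emph{Can an optimal tax be learned without learning the marginal cost tax?}
\end{center}
We show that it can, and that the proof then becomes short.

\subsection{Main Contributions and Technical Novelties}

\textbf{1. A short proof of a stronger guarantee.} We find a $3\epsilon F$-optimal tax with $2F\lceil\sqrt{\beta/\epsilon}\rceil$ tax realizations (Theorem~\ref{thm:main}). This implies the guarantee in Theorem~1 of \citet{cui}, and it does not need their assumption that the marginal cost tax is monotone. The feedback is the same as theirs. Our taxes, like theirs, are bounded, increasing and piecewise linear, and we use no subsidies.

\textbf{2. Threshold taxes.} We pick a target load and tax each facility for exceeding it. The equilibrium may be far from the target, and we never bound this distance. One use of the equilibrium inequality shows that the social cost of the equilibrium is at most the lower estimate that the observation itself gives for the target (Lemma~\ref{lem:threshold}). So if the target was chosen optimistically, then either the tax is nearly optimal or the observation is new.

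\textbf{3. Exploration without a boundary search.} Choosing the target can take exponential time. The main theorem of \citet{cui} concerns samples only, but they also show that their algorithm is efficient. Appendix~\ref{apx:comp} recovers this with a second algorithm, in which one steep ramp replaces their boundary search.

\medskip
\textbf{Notations.} We write $a_+=\max\{a,0\}$ and $\clip(a,l,r)=\min\{\max\{a,l\},r\}$. Sums over $f$ run over all facilities. The parameters $\beta,\epsilon>0$ are fixed throughout, and $B=1+\beta$.

\section{Related Work}

\paragraph{Learning taxes from equilibria.} The closest work is \citet{cui}, and we know of no other proof of their theorem. We take from them the model, the extra term $\epsilon u$ that makes the equilibrium unique, and the idea of counting newly known points on a grid. We use none of their lemmas. Earlier work considers constant tolls. \citet{bhaskar} learn tolls that enforce a given flow. \citet{roth} and \citet{barman} learn optimal tolls by optimizing over target flows and enforcing each target with an inner loop. They assume a strongly convex potential and convex polynomial costs, respectively. With exact feedback, their bounds are polylogarithmic in the accuracy but of higher degree in the number of facilities. We also optimize over targets, but we spend one observation on each target and do not require it to be reached.

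\paragraph{Threshold mechanisms.} Raising the cost of a facility above a chosen load is a known device when the costs are given \citep{cmp,wang,ccsv}. It is a form of exact penalty \citep{zangwill}. Bounding social cost through the equilibrium inequality is also standard \citep{correa}. Our contribution is to use these tools to compare an observed equilibrium with a lower estimate of unknown costs.

\paragraph{Optimism in global optimization.} Minimizing a Lipschitz lower envelope of the data is the method of \citet{piyavskii} and \citet{shubert}. We keep one envelope for each facility. Unlike in their setting, we cannot choose the point that is evaluated.

\section{Preliminaries}

\paragraph{Nonatomic congestion games.} There is a set $\F$ of $F$ facilities and there are $m$ commodities. Commodity $i$ has a weight $w_i\ge0$ and a set $\A_i$ of actions, each a subset of $\F$. The weights sum to $1$. A strategy $x$ splits each weight as $w_i=\sum_{a\in\A_i}x_{i,a}$ with $x_{i,a}\geq0$. It puts load $y_f=\sum_i\sum_{a\in\A_i:f\in a}x_{i,a}$ on facility $f$. The feasible loads form a polytope $\Y\subseteq[0,1]^F$.

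\paragraph{Cost function.} Facility $f$ has a cost function $c_f:[0,1]\to[0,1]$. The social cost of a load is $\Psi(y)=\sum_f y_fc_f(y_f)$, and $y^*$ denotes a minimizer of $\Psi$ over $\Y$.

\begin{assumption}\label{asp:cost}
Each $c_f$ is nondecreasing and $\beta$-smooth, that is, $c_f'$ is $\beta$-Lipschitz.
\end{assumption}

By the mean value theorem, $c_f'\le1$ at some point. Hence $0\le c_f'\le B$ everywhere, and
\begin{equation}\label{eq:lip}
c_f(u)\ge c_f(p)-B(p-u)_+\qquad\text{for all }u,p\in[0,1].
\end{equation}

\section{Tax Design for Congestion Games}

\subsection{Optimal Tax}

A tax $\tau$ consists of functions $\tau_f:[0,1]\to\R$. A \emph{Nash load} under $\tau$ is a minimizer over $\Y$ of the potential
\[
\Phi(y;\tau)=\sum_f\int_0^{y_f}\bigl(c_f(u)+\tau_f(u)\bigr)\,du.
\]

\begin{definition}
A tax is $\eta$-optimal if each of its Nash loads $y$ satisfies $\Psi(y)\le\Psi(y^*)+\eta$.
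\end{definition}

Call $\tau$ \emph{regular} if each $\tau_f(u)-\epsilon u$ is continuous, piecewise linear and nondecreasing, with values in $[0,B]$. Both of our algorithms use only regular taxes. For a regular tax, $\Phi(\cdot;\tau)$ is differentiable and strictly convex. So the Nash load $y$ is unique, and it satisfies the first-order condition
\begin{equation}\label{eq:vi}
\sum_f\bigl(c_f(y_f)+\tau_f(y_f)\bigr)(z_f-y_f)\ge0\qquad\text{for all }z\in\Y.
\end{equation}
This is the only fact about equilibria that we need.

\subsection{Equilibrium Feedback}

The designer knows the action sets, the weights and $\beta$, but not the costs. In one \emph{tax realization}, she deploys a tax and observes its Nash load $y$ and the costs $(c_f(y_f))_{f\in\F}$. \citet{cui} make one more assumption, which we need only in Appendix~\ref{apx:comp}.

\begin{assumption}\label{asp:tax}
The marginal cost tax $\tau_f^*(u)=uc_f'(u)$ is nondecreasing for each $f$.
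\end{assumption}

Their Theorem~1 states that, under Assumptions~\ref{asp:cost} and~\ref{asp:tax}, their algorithm finds a $6\epsilon F$-optimal tax in $T\le2F\beta/\epsilon$ rounds, with at most two realizations per round. The count in their proof is the rounded one, $F\ceil{2\beta/\epsilon}$. We prove this guarantee with a new algorithm in place of theirs.

\section{Learning Optimal Tax with Threshold Taxes}\label{sec:alg}

We first define the taxes that the algorithm deploys.

\begin{definition}[Threshold tax]
For a target $z\in\Y$, let
\[
\tau^z_f(u)=\epsilon u+B\cdot\clip\bigl(B(u-z_f)/\epsilon,\,0,\,1\bigr).
\]
\end{definition}

This tax is regular. Apart from the term $\epsilon u$, it is zero up to the target and then climbs to $B$ over a distance $\epsilon/B$.

\subsection{Main Algorithm}

Divide $[0,1]$ into $K=\lceil\sqrt{\beta/\epsilon}\rceil$ closed \emph{cells} of length $1/K$.

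\begin{definition}[Known loads]\label{def:known}
The \emph{record} $D_f\subseteq[0,1]\times\R$ contains each point $(p,c_f(p))$ observed so far on facility $f$. For each cell in which two distinct loads of $f$ have been observed, it also contains the graph, over that cell, of the line through the first two such points. A load $p$ is \emph{known} for $f$ if $(p,v)\in D_f$ for some $v$.
\end{definition}

In view of \eqref{eq:lip}, we estimate $c_f$ from below by
\begin{equation}\label{eq:envelope}
\widehat c_f(u)=\max\Bigl(\{0\}\cup\bigl\{v-B(p-u)_+:(p,v)\in D_f\bigr\}\Bigr).
\end{equation}
The record is compact and $\widehat c_f$ is $B$-Lipschitz, so the maximum here and the minimum in Algorithm~\ref{alg:main} exist.

\begin{algorithm}[ht]
\caption{Optimistic Threshold Tax}\label{alg:main}
\begin{algorithmic}[1]
\For{$t=1,\dots,2FK+1$}
\State Choose $z\in\argmin_{z\in\Y}\sum_f z_f\widehat c_f(z_f)$.\label{line:plan}
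\State \textbf{if} $t=2FK+1$ \textbf{then return} $\tau^z$.
\State Deploy $\tau^z$ and observe the Nash load $y$ and its costs.
\State \textbf{if} $y_f$ was already known for $f$, for every $f$, \textbf{then return} $\tau^z$.
\State Update the records with this observation.
\EndFor
\end{algorithmic}
\end{algorithm}

The algorithm has no separate exploration step. An observation that contains nothing new certifies the tax that produced it.

\begin{proposition}\label{prop:stop}
Let $z$ be chosen in Line~\ref{line:plan} and let $y$ be the Nash load under $\tau^z$. If every $y_f$ is known for $f$ when $z$ is chosen, then $\tau^z$ is $3\epsilon F$-optimal.
\end{proposition}

Each cell of each facility can supply at most two new loads, which gives the main theorem.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asp:cost}, Algorithm~\ref{alg:main} returns a $3\epsilon F$-optimal tax after at most $2F\lceil\sqrt{\beta/\epsilon}\rceil$ tax realizations. Grouped two to a round, these take $T\le F\ceil{2\beta/\epsilon}$ rounds, and $T\le2F\beta/\epsilon$ whenever $\beta\ge\epsilon/2$.
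\end{theorem}

\begin{remark}
Replacing $\epsilon$ by $\epsilon/(3F)$ gives an $\epsilon$-optimal tax from $O(F+F^{3/2}\sqrt{\beta/\epsilon})$ realizations. So the rate $\beta F^2/\epsilon$, which Remark~1 of \citet{cui} conjectures to be tight, is not tight.
\end{remark}

\begin{remark}
Nothing is lost in the range $\beta<\epsilon/2$. The proof of \citet{cui} also uses the bound $\tau_f^*\le\beta$. Under that bound, the zero tax is already $\epsilon F$-optimal in this range. Without it, no algorithm meets the unrounded count for all $\beta$. Appendix~\ref{apx:small} proves both claims.
\end{remark}

\subsection{Estimates Behind the Stopping Rule}

Proposition~\ref{prop:stop} rests on two lemmas. The first says that the records are accurate, and it is where the choice of $K$ matters.

\begin{lemma}\label{lem:record}
Every $(p,v)\in D_f$ satisfies $|v-c_f(p)|\le\epsilon$.
\end{lemma}

The second is the key step. Its bracket is the lower bound on $c_f(z_f)$ that \eqref{eq:lip} gives once $c_f(y_f)$ has been observed.

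\begin{lemma}\label{lem:threshold}
For every $z\in\Y$, the Nash load $y$ under $\tau^z$ satisfies
\[
\Psi(y)\le\sum_f z_f\bigl[c_f(y_f)-B(y_f-z_f)_+\bigr]+\epsilon F.
\]
\end{lemma}

The proofs of all four statements are in Appendix~\ref{apx:proofs}.

\section{Conclusion}

An optimal tax can be learned from equilibrium feedback by combining an optimistic target with a threshold tax, and the analysis needs only the equilibrium inequality and a count of cells. We leave two questions open:
\begin{enumerate}
\item Determine the optimal joint dependence of the sample complexity on $F$ and $\epsilon$.
\item Extend the argument to noisy observations of the loads and costs.
\end{enumerate}

\appendix

\section{Missing Proofs in Section~\ref{sec:alg}}\label{apx:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:record}]
Observed points are exact. If $\ell$ is the line recorded on a cell, then its slope equals $c_f'(\xi)$ for some $\xi$ in the cell. So $|(c_f-\ell)'|\le\beta/K$ on the cell. Since $c_f-\ell$ vanishes at a point of the cell, $|c_f-\ell|\le\beta/K^2\le\epsilon$ there.
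\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Let $d_f=y_f-z_f\in[-1,1]$. We have
\[
\tau_f^z(y_f)\,d_f\ge B(d_f)_+-\epsilon.
\]
Indeed, if $d_f<0$ the tax is at most $\epsilon$. If $0\le d_f<\epsilon/B$ the right side is negative. If $d_f\ge\epsilon/B$ the tax is at least $B$. Now \eqref{eq:vi} gives
\[
\Psi(y)\le\sum_f\bigl[z_fc_f(y_f)-\tau^z_f(y_f)\,d_f\bigr]\le\sum_f\bigl[z_fc_f(y_f)-B(d_f)_+\bigr]+\epsilon F,
\]
and the lemma follows because $z_f\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stop}]
Since $y_f$ is known, Lemma~\ref{lem:record} and \eqref{eq:envelope} give $c_f(y_f)-B(y_f-z_f)_+\le\widehat c_f(z_f)+\epsilon$. Lemma~\ref{lem:record}, \eqref{eq:lip} and $c_f\ge0$ give $\widehat c_f\le c_f+\epsilon$ everywhere. By Lemma~\ref{lem:threshold} and the choice of $z$,
\[
\Psi(y)\le\sum_f z_f\widehat c_f(z_f)+2\epsilon F\le\sum_f y^*_f\,\widehat c_f(y^*_f)+2\epsilon F\le\Psi(y^*)+3\epsilon F.\qedhere
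\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In an iteration that does not return, some $y_f$ is not known for $f$. It is then a new load of $f$, in a cell that held at most one observed load of $f$. Charge the iteration to this facility and cell. Each of the $FK$ pairs is charged at most twice. So if the algorithm reaches $t=2FK+1$, then every cell holds two distinct loads of every facility, and all loads are known. Hence Proposition~\ref{prop:stop} applies at either return statement.

The algorithm makes at most $2FK$ realizations, so $T\le FK$. Finally, $\lceil\sqrt r\,\rceil\le\ceil{2r}$ for $r>0$, and $\lceil\sqrt r\,\rceil\le2r$ for $r\ge1/2$. Take $r=\beta/\epsilon$.
\end{proof}

\section{Computation Complexity}\label{apx:comp}

Each $\widehat c_f$ is nondecreasing and piecewise linear. So Line~\ref{line:plan} of Algorithm~\ref{alg:main} reduces to finitely many convex quadratic programs, but their number can be exponential in $F$. This appendix gives a polynomial-time alternative under Assumption~\ref{asp:tax}. The proof of Theorem~\ref{thm:main} does not depend on it.

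The outer loop, the two-point slope estimate, and the idea of testing worst-case taxes against a decomposition of the load come from \citet{cui}. We replace their boundary search and perturbation by a ramp, and their clipped interpolation by a maximum of lower bounds.

\subsection{Algorithm and Guarantee}

Here we use $M=\ceil{\beta/\epsilon}$ closed cells of length $h=1/M$. Each facility keeps a function $\sigma_f$ and a set of \emph{marked} cells. Given a load $y$, let $U$ be the set of facilities $f$ for which $y_f$ lies in no marked cell, and let
\[
\Lambda=\bigl\{\lambda\in[0,B]^F:\lambda_f=\sigma_f(y_f)\text{ for }f\notin U\bigr\}.
\]
We say that $\lambda$ \emph{supports} $y$ if $\sum_f(c_f(y_f)+\epsilon y_f+\lambda_f)(z_f-y_f)\ge0$ for all $z\in\Y$.

\begin{algorithm}[ht]
\caption{Efficient Tax Design}\label{alg:eff}
\begin{algorithmic}[1]
\State Set $\sigma_f=0$ and mark no cell. Throughout, $\tau_f(u)=\epsilon u+\sigma_f(u)$.
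\For{$t=1,\dots,FM$}
\State Deploy $\tau$ and observe the Nash load $y$ and its costs.
\State \textbf{if} every $\lambda\in\Lambda$ supports $y$ \textbf{then return} $\tau$, \textbf{else} pick $\lambda\in\Lambda$ that does not.\label{line:test}
\State Deploy $\dot\tau_f(u)=\epsilon u+\clip(\lambda_f+B(u-y_f)/h,0,B)$ and observe $\dot y$ and its costs.
\State Pick $f\in U$ with $0<|\dot y_f-y_f|<h$. Set $s=(c_f(\dot y_f)-c_f(y_f))/(\dot y_f-y_f)$.\label{line:pick}
\State Mark for $f$ a cell $[p-h,p]$ that contains $y_f$.
\State Replace $\sigma_f$ by $\max\{\sigma_f,\ell\}$, where $\ell(u)=s\min\{u,p\}-\beta(p-u)_+-2\epsilon$.
\EndFor
\State \textbf{return} $\tau$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:eff}
Under Assumptions~\ref{asp:cost} and~\ref{asp:tax}, Algorithm~\ref{alg:eff} returns a $5\epsilon F$-optimal tax within $F\ceil{\beta/\epsilon}$ rounds of at most two realizations each. The number of rounds is at most $2F\beta/\epsilon$ whenever $\beta\ge\epsilon/2$.
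\end{theorem}

\begin{proof}
We maintain the following invariant, which holds initially and makes $\tau$ regular. Each $\sigma_f$ is continuous, piecewise linear and nondecreasing, with $0\le\sigma_f\le\tau_f^*\le B$ everywhere and $\sigma_f\ge\tau^*_f-5\epsilon$ on marked cells.

\emph{Line~\ref{line:pick} finds a facility.} Since $\dot\tau_f(y_f)=\epsilon y_f+\lambda_f$ and $\lambda$ does not support $y$, condition \eqref{eq:vi} shows that $d=\dot y-y\ne0$. Put $\rho_f=\clip(\lambda_f+Bd_f/h,0,B)$. Add \eqref{eq:vi} for $\tau$ with $z=\dot y$ to \eqref{eq:vi} for $\dot\tau$ with $z=y$. As the costs are nondecreasing, we get
\[
\sum_f\bigl(\rho_f-\sigma_f(y_f)\bigr)d_f\le-\epsilon\|d\|_2^2<0.
\]
So some term is negative, and $d_f\neq0$ for that term. A term with $f\notin U$ is nonnegative, because then $\sigma_f(y_f)=\lambda_f$. A term with $|d_f|\ge h$ is also nonnegative, because then $\rho_f=B$ if $d_f>0$ and $\rho_f=0$ if $d_f<0$. Hence the negative term has $f\in U$ and $0<|d_f|<h$.

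\emph{The update preserves the invariant.} We have $s=c_f'(\xi)\ge0$ for some $\xi$ within $h$ of $y_f$. So $\ell$ is nondecreasing, and $|s-c_f'|\le2\beta h\le2\epsilon$ on $[p-h,p]$. For any $u$, put $v=\min\{u,p\}$. Then $s\le c_f'(p)+2\epsilon\le c_f'(v)+\beta(p-v)+2\epsilon$, which gives $\ell(u)\le\tau_f^*(v)\le\tau_f^*(u)$. For $u\in[p-h,p]$ we have $\ell(u)\ge u(c_f'(u)-2\epsilon)-3\epsilon\ge\tau^*_f(u)-5\epsilon$.

\emph{The output is nearly optimal.} Let $y$ be the Nash load of the returned tax. Every $\lambda\in\Lambda$ supports $y$. This is clear if the algorithm returns in Line~\ref{line:test}. Otherwise each of the $FM$ rounds marked a new cell, so $U=\emptyset$ and the claim is \eqref{eq:vi}. Take $\lambda\in\Lambda$ with $\lambda_f=\tau_f^*(y_f)$ for $f\in U$. By the invariant, $r_f=\tau_f^*(y_f)-\lambda_f-\epsilon y_f$ lies in $[-\epsilon,5\epsilon]$ for every $f$. The partial derivatives $c_f+\tau^*_f$ of $\Psi$ are nondecreasing, so $\Psi$ is convex and
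\[
\Psi(y)-\Psi(y^*)\le\sum_f\bigl(c_f(y_f)+\tau_f^*(y_f)\bigr)(y_f-y_f^*)\le\sum_f r_f(y_f-y_f^*)\le5\epsilon F.
\]
The last claim of the theorem holds because $\ceil{r}\le2r$ for $r\ge1/2$.
\end{proof}

\subsection{General and Network Congestion Games}

Each $\sigma_f$ is a maximum of at most $M+1$ explicit functions, so only Line~\ref{line:test} needs discussion.

\begin{proposition}
Line~\ref{line:test} can be carried out with one linear program and polynomially many cheapest-action computations. In a network game, where the actions are simple paths, the program has size polynomial in $m$ and the graph, and each of these computations is a shortest path problem with nonnegative lengths.
\end{proposition}

\begin{proof}
Find a strategy $x$ with load $y$ by linear programming. A vector $\lambda$ supports $y$ exactly when every action used by $x$ is cheapest for its commodity at the prices $c_f(y_f)+\epsilon y_f+\lambda_f$. For a used action $a$, let $\lambda^a\in\Lambda$ equal $B$ on $U\cap a$ and $0$ on $U\setminus a$. For every $a'$, this vector maximizes the price of $a$ minus the price of $a'$ over $\Lambda$. So it suffices to check, for each commodity and each action $a$ it uses, whether $a$ is cheapest under $\lambda^a$. If a check fails, then $\lambda^a$ does not support $y$.

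In a network, solve instead for one flow per commodity with total load $y$, and decompose each flow into at most $F$ paths and cycles. No cycle occurs. Otherwise, deleting the cycles would give $z\in\Y$ with $z\le y$ and $z\ne y$. This contradicts \eqref{eq:vi}, since $c_f(y_f)+\tau_f(y_f)>0$ whenever $y_f>0$. So we obtain a strategy $x$ that uses at most $mF$ paths.
\end{proof}

\section{Small Values of the Smoothness Parameter}\label{apx:small}

This appendix compares our statement with the printed one of \citet{cui} when $\beta$ is small. The examples have one commodity and two parallel facilities, and $u$ is the load on the first.

\paragraph{The height of the tax.} Their algorithm returns a tax with values in $[0,\beta+\epsilon]$, relying on $\tau_f^*\le\beta$. The two assumptions do not imply this bound. Take the costs $(u,1)$ and $\beta=\epsilon=1/100$. Under any such tax the equilibrium has $u\ge1-2\epsilon$, so its social cost exceeds the optimum by $(u-\frac12)^2>12\epsilon=6\epsilon F$. Their algorithm therefore needs the bound as a hypothesis. We avoid it by using the height $B=1+\beta$.

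\paragraph{Rounding when $\tau^*_f\le\beta$.} Let $y$ be a Nash load under the zero tax. Condition \eqref{eq:vi} still holds, so
\[
\Psi(y)\le\sum_f y_f^*c_f(y_f)\le\Psi(y^*)+\sum_{f:\,y_f>y^*_f}\int_{y_f^*}^{y_f}vc_f'(v)\,dv\le\Psi(y^*)+\beta F.
\]
So no observation is needed when $\beta<\epsilon/2$. Together with Theorem~\ref{thm:main}, this gives the unrounded count $T\le2F\beta/\epsilon$ for all $\beta$ and $\epsilon$.

\paragraph{Rounding in general.} If $2F\beta/\epsilon<1$, the unrounded count allows no observation. A single tax would then have to serve both the costs $(u,1)$ and the costs $(0,\frac18)$, which satisfy both assumptions for every $\beta$. Under any tax, the first potential minus the second is $g(u)=\frac12u^2+\frac78(1-u)$. So the respective Nash loads $u_1,u_2$ satisfy $g(u_1)\le g(u_2)$. But the unique optimal loads are $\frac12$ and $1$, and $g(\frac12)=\frac9{16}>\frac12=g(1)$. By continuity, no tax is $6\epsilon F$-optimal for both games once $\epsilon$ is small.

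\end{document}
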